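\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Fact}[The]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Lx}{L^{\times}}
\newcommand{\sH}{\mathsf{H}}
\begin{document}

\begin{center}
{\Large\bf Non-K\"ahler Mirrors of Rigid Calabi-Yau Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} A rigid Calabi-Yau manifold has no K\"ahler mirror. We prove that it can have a non-K\"ahler one in the Hodge-theoretic sense. In every large dimension $n$ divisible by $3$, we construct a rigid projective manifold $X$ and a compact $\partial\bar\partial$-manifold $Y$ with $b_2(Y)=0$, both with trivial canonical bundle, whose entire Hodge diamonds are mirror images. The algebra of polyvector fields of $Y$ is the quantum cohomology algebra of $X$. The Kuranishi space of $Y$ is an open subset of the complexified Gauduchon cone of $X$, and the rational variations of Hodge structures on the two sides are isomorphic. The main ingredient is a non-K\"ahler Calabi-Yau threefold, built from a $\C^\star$-bundle over a K3 surface and an automorphism of positive entropy, whose periods we compute exactly.}

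\section{Introduction}

Mirror symmetry pairs Calabi-Yau $n$-folds $X$ and $Y$ so that the K\"ahler parameters of either one become the complex parameters of the other. In particular, it requires $h^{p,q}(Y)=h^{n-p,q}(X)$. If $X$ is {\it rigid}, i.e. $H^1(X,T_X)=0$, this forces $h^{1,1}(Y)=0$, so $Y$ is not K\"ahler.

The usual response is to give up on $Y$ being a Calabi-Yau $n$-fold and to replace it by a piece of the cohomology of a Fano variety of higher dimension ([CDP93], [Sch93], [BB97]; see also [Leu02, \S 6]). Another response, in the spirit of [Rei87], is to give up on $Y$ being K\"ahler. This is the motivation of Popovici's paper [Pop17], which proposes to match the {\it essential deformations} of a possibly non-K\"ahler Calabi-Yau manifold with the complexified {\it Gauduchon cone} of its mirror, compatibly with variations of Hodge structures (VHS). The proposal is tested there on the Iwasawa manifold, which is matched with itself. A different non-K\"ahler theory, based on torus fibrations, is developed in [LTY15].

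These works leave the motivating question open: does any rigid K\"ahler Calabi-Yau manifold have a non-K\"ahler mirror? The natural candidates are the Clemens manifolds. They have $b_2=0$, and those close to a conifold transition satisfy the $\partial\bar\partial$-lemma ([Fri19], [Li22]). To our knowledge, their periods have not been matched with the quantum cohomology of any rigid projective manifold. In this paper we answer the question in the affirmative by a different construction.

\subsection{The two sides of the mirror}

As in [Pop17], a {\bf Calabi-Yau (C-Y) manifold} is a compact connected complex manifold with trivial canonical bundle. We use the Hodge-theoretic formulation of mirror symmetry (cf. [Mor97]).

On the complex-structure side, a C-Y $\partial\bar\partial$-manifold $Y$ of dimension $n$ has a bigraded algebra
$$HT(Y):=\bigoplus_{p,q}H^q(Y,\Lambda^pT_Y),$$
which contains all its Yukawa couplings, and a VHS $t\mapsto H^n(Y_t,\C)$ over its Kuranishi space. Since its Fr\"olicher spectral sequence degenerates at $E_1$, all its small deformations are essential in the sense of [Pop17].

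On the metric side, let $X$ be a K\"ahler C-Y $n$-fold without rational curves. Its quantum product is the cup product of $H^{\bullet,\bullet}(X)=\bigoplus H^q(X,\Omega^p_X)$. Its {\bf A-model VHS} is the constant bundle of fibre $\bigoplus_pH^{p,p}(X)$ over the complexified K\"ahler cone $\widetilde{\cal K}_X=H^{1,1}(X,\R)+i{\cal K}_X$, with the filtration
\begin{equation}\label{eqn:A}
F^p_\kappa:=e^{\kappa}\wedge\bigoplus_{j\leq n-p}H^{j,j}(X),\qquad \kappa\in\widetilde{\cal K}_X.
\end{equation}
The {\bf Gauduchon cone} ${\cal G}_X$ consists of the Aeppli classes of the positive definite $\partial\bar\partial$-closed $(n-1,n-1)$-forms. In our examples, a Hodge star operator identifies it with ${\cal K}_X$.

\subsection{The main result}

The following is made precise in Theorem \ref{The:main}.

\begin{The}\label{The:intro}
For every $n\geq 660$ divisible by $3$, there exist a rigid projective C-Y $n$-fold $X$ and a C-Y $\partial\bar\partial$-manifold $Y$ of dimension $n$ with $b_2(Y)=0$ such that $h^{p,q}(Y)=h^{n-p,q}(X)$ for all $p,q$, the algebra $HT(Y)$ is isomorphic to the quantum cohomology of $X$, and the VHS on the Kuranishi space of $Y$ is the A-model VHS of $X$.
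\end{The}

Both manifolds are smooth, and no cohomology class is discarded on either side. The theorem does fall short of the classical case of simply connected rigid threefolds, which we do not settle. Our $X$ is a finite \'etale quotient of an abelian variety, and it has holomorphic $3$-forms. We make no claim about homological or SYZ mirror symmetry. The bound $660$ is not optimised. The geometry takes place in dimension $3$, and the large dimension serves only to make a finite group act freely.

\subsection{Outline of our approach}

$(I)$ On the {\bf complex-structure side}, we construct a C-Y $\partial\bar\partial$-threefold $Z$ with $h^{1,1}=h^{2,1}=3$ and an action of $K=(\Z/2)^2$ that is trivial on $H^3(Z,\C)$ and fixes no non-zero class of $H^2(Z,\C)$. No finite group can act in this way on a K\"ahler manifold. The threefold $Z$ is a quotient of a $\C^\star$-bundle over a K3 surface by a group that covers an automorphism of positive entropy. That automorphism removes the K\"ahler classes of the surface from the cohomology. The Chern class of the bundle removes the K\"ahler class of the remaining direction. A hidden symmetry, which inverts the bundle and does not act on $Z$, shows that the periods of $Z$ are exactly those of a product of three elliptic curves (Theorem \ref{The:periods}).

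The construction combines two known ideas. Suspensions of automorphisms were used to produce non-K\"ahler manifolds in [Mag12] and [QW18], and solvmanifolds such as those of [FOU15] are homogeneous analogues. Free quotients of the product of a K3 surface and an elliptic curve are studied in [OS01].

\vspace{1ex}

$(II)$ On the {\bf metric side}, we use a threefold $I$ of Igusa type ([Igu54], [OS01]) with complex multiplication by $\Z[i]$. A finite group of automorphisms acts on its cohomology through $K$, and $Z$ is a $K$-equivariant mirror of $I$ (Proposition \ref{Prop:threefolds}). The invariant parts have $(h^{1,1},h^{2,1})=(3,0)$ for $I$ and $(0,3)$ for $Z$.

\vspace{1ex}

$(III)$ The {\bf link between the two sides} is a pair of free actions on $I^r$ and $Z^r$ that induce the same subgroup of $K^r$ in cohomology. The quotients are $X$ and $Y$. (For earlier rigid torus quotients, see [BG22].)

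\section{Preliminaries}

\subsection{Hodge theory}

We shall use two standard facts.

\vspace{1ex}

\noindent{\bf (H1)} A compact complex manifold is a $\partial\bar\partial$-manifold if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration defines a pure Hodge structure of weight $k$ on every $H^k$ ([DGMS75, 5.21]). Hence the property passes to products and to quotients by free actions of finite groups.

\vspace{1ex}

\noindent{\bf (H2)} If one fibre of a holomorphic family has degeneration at $E_1$, then so do the nearby fibres, with the same Hodge numbers. The $F^p$ are then holomorphic subbundles satisfying Griffiths transversality, and the Gauss-Manin connection acts on the graded pieces by contraction with the Kodaira-Spencer class ([Voi02, Chapters 9 and 10], [Fri19]).

\subsection{K3 surfaces attached to six lines}

Let $\ell_1,\dots,\ell_6$ be linear forms defining six lines of $\Proj^2$, no three of which are concurrent. The equations $x_j^2=\ell_j$ define a K3 surface $S\subset\Proj^5$, a smooth intersection of three diagonal quadrics. The group $G=\{\pm1\}^6/\pm1$ acts on $S$. We write $s_J$ for the change of sign of the coordinates indexed by $J$. The holomorphic $2$-form $\sigma$ transforms by the character $\nu(\varepsilon)=\varepsilon_1\cdots\varepsilon_6$. Put $G^+=\ker\nu$.

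The fixed locus of $s_J$ is a curve of genus $5$ if $|J|=1$, consists of $8$ points if $|J|=2$, and is empty if $|J|=3$. By the Lefschetz formula, the corresponding traces on $H^2(S,\Q)$ are $-10$, $6$, $-2$. These are the values of
\begin{equation}\label{eqn:character}
1+6\nu+\sum_{i<j}\chi_{ij},\qquad \chi_{ij}(\varepsilon):=\prod_{k\neq i,j}\varepsilon_k,
\end{equation}
which is therefore the character of $H^2(S,\Q)$. Let $N_{ij}$ be the line of character $\chi_{ij}$ and $N=\bigoplus N_{ij}$. The $\chi_{ij}$ restrict to the fifteen non-trivial characters of $G^+$.

The quotient $S/G^+$ is the double plane branched along the six lines. It has fifteen nodes. Let $\St$ be its minimal resolution, $E_{ij}$ the exceptional curves, $h$ the pullback of the class of a line (so $h^2=2$), and $\iota$ the covering involution. Then $\iota^\star$ fixes $h$ and the $E_{ij}$, and equals $-1$ on their orthogonal complement $\T\subset H^2(\St,\Z)$. Pullback identifies $\Q h\oplus\T_\Q$ with $H^2(S,\Q)^{G^+}$ and multiplies the intersection form by $16$. We write $U$ for the hyperbolic plane.

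\begin{Fact}[{[MSY92]}]\label{Fact:MSY}
We have $\T\simeq\T_0(2)$, where $\T_0=U\oplus U\oplus\langle-1\rangle\oplus\langle-1\rangle$. The period map of the configurations of six lines is a local isomorphism to the period domain of $\T$. Every point of the given component of this domain that is orthogonal to no vector of square $-2$ in $\T$ is reached by moving the lines, no three of them becoming concurrent.
\end{Fact}

\subsection{A two-dimensional family with an automorphism of positive entropy}

\begin{Lem}\label{Lem:K3}
There exist a holomorphic family of surfaces $\St$ as above over a two-dimensional ball ${\cal B}$, an orthogonal splitting $\T_\Q=\Q w\oplus\Q\lambda\oplus P$, and holomorphic families of line bundles $M$ and of automorphisms $f$ of $\St$, with the following properties.
\begin{itemize}
\item[$(a)$] $P\simeq(U\oplus U)_\Q$, and the period map is an open embedding of ${\cal B}$ into the period domain of $P$.
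\item[$(b)$] The class $\mu=c_1(M)$ has degree $1$ on $E_{12}$, $E_{34}$, $E_{56}$. Moreover, $\mu-\iota^\star\mu=\lambda$, and $\mu+\iota^\star\mu$ is an integral combination of the $E_{ij}$.
\item[$(c)$] $f^\star$ is the identity on $P$ and on the $E_{ij}$, sends $\lambda$ to $-\lambda$, and has the eigenvalues $99\pm70\sqrt2$ on $\Sigma:=\Q h\oplus\Q w$. Moreover, $\iota f\iota=f^{-1}$.
\end{itemize}
\end{Lem}

\begin{proof}
{\it Step $1$: the class $\mu$.} Start with the sides, in cyclic order, of a general hexagon inscribed in a smooth conic. After blowing up the fifteen double points, the conic is disjoint from the branch curve. Its preimage in $\St$ is thus a disjoint union $C\cup\iota(C)$ of smooth rational curves. We have $C\cdot h=2$, $C\cdot E_{i,i+1}=1$ and $C+\iota(C)=2h-\sum_{i\in\Z/6}E_{i,i+1}$. So $\mu:=C-h$ and $\lambda:=C-\iota(C)\in\T$ satisfy the relations in $(b)$, and $\lambda^2=-4$. From now on, we regard them as cohomology classes and move the lines.

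\vspace{1ex}

{\it Step $2$: the splitting.} We claim that there is $v\in\T$ such that
$$v\cdot\lambda=-2,\qquad v^2=-50,\qquad \Z v\oplus\Z\lambda\ \mbox{ is primitive in }\T.$$
For this claim, compute in $\T_0$, where $\lambda$ has square $-2$ and is therefore primitive. View $U\oplus U$ as the integral $2\times2$ matrices with the determinant form. By the Smith normal form, we can write $\T_0=U\oplus\T_1$ with $\lambda\in\T_1$, where $\T_1$ is odd and unimodular. The linear forms $x\cdot\lambda$ and $x^2$ on $\T_1/2\T_1$ are non-zero, so they both equal $1$ at some point. Hence there is $v_0\in\T_1$ of odd square with $v_0\cdot\lambda=-1$. If $u_1,u_2$ is the standard basis of $U$, take $v=v_0+u_1+mu_2$ with $v_0^2+2m=-25$.

Back in $\T$, put $w:=2v-\lambda$. Then $w\cdot\lambda=0$ and $w^2=-196$. Let $P$ be the orthogonal complement of $w$ and $\lambda$ in $\T_\Q$. Over $\Q$ we have $\langle-196,-4\rangle\simeq\langle-1,-1\rangle\simeq\langle-2,-2\rangle$, so Witt cancellation gives $P\simeq(U\oplus U)_\Q$.

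Take a very general period $\sigma\in P_\C$. The vectors of $\T$ orthogonal to $\sigma$ are the $av+b\lambda$ with $a,b\in\Z$. Their squares $-49a^2-(a+2b)^2$ are different from $-2$. By Fact \ref{Fact:MSY}, $\sigma$ is the period of a surface $\St$. Its rational N\'eron-Severi space is $P^\perp$, which contains $\mu$.

\vspace{1ex}

{\it Step $3$: an isometry.} Put $e:=5h+v$ and $e':=e-\lambda$. Then $e^2=e'^2=0$, $e\cdot e'=2$, and $h':=e+e'=10h+w$. The formulae
$$r_1(x)=x-(x\cdot h)h,\qquad r_2(x)=x-(x\cdot e')e-(x\cdot e)e'$$
define involutive isometries of $H^2(\St,\Z)$. The product $r_2r_1$ is the identity on $P$ and on the $E_{ij}$, and sends $\lambda=e-e'$ to $-\lambda$. On $\Sigma$, it is the product of the reflections in $h$ and $h'$. Since $h^2=2$, $h'^2=4$ and $h\cdot h'=20$, it has determinant $1$ and trace $198$ there. In particular, it preserves the component $\Sigma^+$ of the positive cone of $\Sigma_\R$ that contains $h$.

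\vspace{1ex}

{\it Step $4$: the Torelli theorem.} Let $x$ be an algebraic class of square $-2$ whose orthogonal projection $x_\Sigma$ to $\Sigma$ is non-zero. We claim that $x$ is orthogonal to no element of $\Sigma^+$. Otherwise $x_\Sigma^2<0$, while $x_\Sigma^2\geq-2$ by the Hodge index theorem. Now $x-\iota^\star x\in\T\cap P^\perp=\Z v\oplus\Z\lambda$, so $x_\Sigma=\frac m2h+\frac a4w$ with $m,a\in\Z$. Therefore
$$49a^2-2m^2\in\{1,\dots,8\}.$$
Reduction modulo $7$ excludes $1,2,4,8$. If a prime $p\in\{3,5,7\}$ divides $49a^2-2m^2$, then so does $p^2$. This excludes $3,5,6,7$ and proves the claim.

Every smooth rational curve other than the $E_{ij}$ is positive on $h$, hence on all of $\Sigma^+$. So $r_2r_1(h)$ is nef and big, and vanishes exactly on the curves $E_{ij}$. For $m\gg0$, the Hodge isometry $r_2r_1$ thus maps the ample class $mh-\sum E_{ij}$ to an ample class. By the Torelli theorem ([Huy16, Chapter 7]), $r_2r_1=f^\star$ for a unique automorphism $f$. The relation $\iota f\iota=f^{-1}$ holds because it holds in cohomology.

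Finally, let ${\cal B}$ be a small ball about $\sigma$ in the period domain of $P$. The class $\mu$ remains of type $(1,1)$ over ${\cal B}$. The automorphism $f$ acts on the universal deformation of $\St$ and fixes ${\cal B}$ pointwise by the local Torelli theorem. So $M$ and $f$ extend over ${\cal B}$.
\end{proof}

\section{The threefold $Z$ and its deformations}

All the constructions in this section are performed holomorphically over ${\cal B}$, which we shrink when necessary. For a line bundle $L$, we write $\Lx$ for the complement of the zero section. An automorphism $\psi$ of $\Lx$ that covers an automorphism of the base is said to have {\it sign} $\pm1$ if $\psi(zx)=z^{\pm1}\psi(x)$ for all $z\in\C^\star$.

\subsection{A $\C^\star$-bundle over $S$}

\begin{Lem}\label{Lem:L}
There is a line bundle $L$ on $S$, with $c_1(L)$ the pullback of $\lambda/2$, such that the action of $G$ lifts to $\Lx$ and each $s\in G$ has sign $\nu(s)$. Each of $s_{12},s_{34},s_{56}$ acts by $-1$ on the fibres over its fixed points.
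\end{Lem}

\begin{proof}
Let $\St^0=\St\setminus\bigcup E_{ij}$, and let $S^0\subset S$ be the complement of the $120$ points over the nodes. Then $S^0\to\St^0$ is an \'etale Galois cover of group $G^+$.

By Lemma \ref{Lem:K3}$(b)$, $M\otimes\iota^\star M$ is trivial on $\St^0$. A trivialisation is a perfect pairing $\beta:M_x\times M_{\iota(x)}\to\C$. The ratio $\beta(m',m)/\beta(m,m')$ is a holomorphic function on $\St^0$, hence a constant, and it equals $1$ at the fixed points of $\iota$. So the equation $\beta(m,\hat\iota(m))=1$ defines an involution $\hat\iota$ of sign $-1$ on $M^\times$ over $\St^0$. Let $s\in G$ act on $S^0\times_{\St^0}M^\times$ by $(s,\mathrm{id})$ if $\nu(s)=1$ and by $(s,\hat\iota)$ otherwise.

Let $S'$ be the blow-up of $S$ at the $120$ points, so that $S'/G^+=\St$. The exceptional curve $E_x$ of a point $x$ maps isomorphically to some $E_{ij}$. Put $d_x=\mu\cdot E_{ij}$. The pullback of $M$ to $S'$ is $L\otimes{\cal O}(-\sum d_xE_x)$ for a line bundle $L$ on $S$, whose Chern class is as stated. The action just defined consists of isomorphisms $s^\star L\simeq L^{\nu(s)}$ over $S^0$, and these extend to $S$ by Hartogs' theorem. If $s_{ij}$ fixes $x$, it acts trivially on the pullback of $M$ along $E_x$, and by $-1$ on the normal bundle of $E_x$. It therefore acts on $L_x$ by $(-1)^{d_x}$.
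\end{proof}

Since $S^0$ is the universal cover of $\St^0$, the automorphism $f$ lifts to $S^0$. The lift extends across the missing points to an automorphism $f_S$ of $S$ that normalises $G^+$. By Lemma \ref{Lem:K3}$(c)$, $f_S^\star\sigma=\sigma$ and $f_S^\star L\simeq L^{-1}$. So $f_S$ lifts to an automorphism $\hat f$ of $\Lx$ of {\it sign} $-1$.

\begin{Lem}\label{Lem:eta}
There is a positive even power $g=f_S^{2m}$ that acts trivially on $N$ and such that, with $\eta:=\hat f^{\,4m}$,
$$sgs^{-1}=g^{\nu(s)}\quad\mbox{and}\quad s\eta s^{-1}=\eta^{\nu(s)}\qquad\mbox{for all } s\in G.$$
\end{Lem}

\begin{proof}
Choose $m\geq1$ such that $f_S^m$ commutes with $G^+$. It then acts on each rational line $N_{ij}$ by $\pm1$. If $\nu(s)=-1$, the relation $\iota f\iota=f^{-1}$ gives $sf_S^ms^{-1}\in f_S^{-m}G^+$. Squaring proves the statements about $g$.

The lift $\hat g=\hat f^{\,2m}$ has sign $+1$, so $s\hat gs^{-1}=c\,\hat g^{\nu(s)}$ for a constant $c\in\C^\star$ depending on $s$. Conjugating by the involution $s$ once more gives $c^2=1$. Hence $\eta=\hat g^2$ satisfies the stated relation.
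\end{proof}

\subsection{The quotient}

For $\tau_1\in\C$ with large imaginary part, the automorphism
$$\gamma:=e^{\pi i\tau_1}\eta$$
of $\Lx$ contracts a fixed Hermitian norm by a factor at most $1/2$. So $\langle\gamma\rangle\simeq\Z$ acts freely, properly and cocompactly. We still have $s\gamma s^{-1}=\gamma^{\nu(s)}$, because $s$ has sign $\nu(s)$. Put
$$G_1:=\langle s_{12},s_{34},s_{135}\rangle=\{1,s_{12},s_{34},s_{56},s_{135},s_{235},s_{145},s_{136}\},\qquad K:=G/G_1\simeq(\Z/2)^2.$$

\begin{Lem}\label{Lem:free}
The group $\langle\gamma\rangle\rtimes G_1$ acts freely on $\Lx$.
\end{Lem}

\begin{proof}
Consider $\gamma^js\neq1$. If $\nu(s)=1$ and $j\neq0$, its square $\gamma^{2j}$ has no fixed point. If $\nu(s)=1$ and $j=0$, apply Lemma \ref{Lem:L}. If $\nu(s)=-1$, then $\gamma^js$ covers $g^{2j}s=g^jsg^{-j}$. This has no fixed point on $S$, since $s$ changes three signs.
\end{proof}

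\begin{Def}
We put $W:=\Lx/\langle\gamma^2\rangle$ and $Z:=W/G_1$.
\end{Def}

These are compact complex threefolds, which depend holomorphically on $\tau_1$ and on the point of ${\cal B}$. The group $K\times\Z/2$ acts on the family of the $Z$'s. Its second factor is generated by $\gamma$ and {\it acts freely}, by Lemma \ref{Lem:free}.

If $z$ is a local fibre coordinate of $L$, the form
$$\Omega:=\frac{dz}{2\pi iz}\wedge\sigma$$
does not depend on the choice of $z$ and vanishes nowhere on $\Lx$. It is invariant under $\gamma$. It is also invariant under $G$, since both of its factors transform by $\nu$. Hence $Z$ is a C-Y threefold. Note that $\hat f^\star\Omega=-\Omega$.

\section{Weight-three Hodge decomposition}

\subsection{The Hodge numbers}

\begin{Prop}\label{Prop:numbers}
Fix a point of ${\cal B}$ and take $\tau_1$ outside a countable set. Then the Fr\"olicher spectral sequence of $Z$ degenerates at $E_1$, and the non-zero Hodge numbers of $Z$ are
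$$h^{0,0}=h^{3,3}=h^{3,0}=h^{0,3}=1,\qquad h^{1,1}=h^{2,2}=h^{2,1}=h^{1,2}=3.$$
Each of $H^{1,1}(Z)$ and $H^{2,2}(Z)$ is the sum of the three non-trivial characters of $K$, and $K$ acts trivially in the other bidegrees. The involution $\gamma$ acts trivially on the cohomology.
\end{Prop}

\begin{proof}
We have an exact sequence of Dolbeault complexes
\begin{equation}\label{eqn:sequence}
0\longrightarrow C^\infty_{p,\bullet}(W)\longrightarrow C^\infty_{p,\bullet}(\Lx)\xrightarrow{\ (\gamma^2)^\star-1\ }C^\infty_{p,\bullet}(\Lx)\longrightarrow0.
\end{equation}
For the surjectivity, split a form into two forms, each vanishing near one end of $\Lx$, and use the locally finite sums of their forward, respectively backward, translates. The circle $S^1\subset\C^\star$ acts on (\ref{eqn:sequence}). Averaging against a character shows that the forms of a given weight $m\in\Z$ make up a direct summand. The finite-dimensional space $H^{p,q}(W)$ is the sum of its weight spaces.

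The projection $\Lx\to S$ is a Stein morphism. So the weight $m$ part of $C^\infty_{p,\bullet}(\Lx)$ computes $H^\bullet(S,{\cal E}^p_m)$, where ${\cal E}^p_m$ is the sheaf on $S$ of holomorphic $p$-forms of weight $m$. It is an extension
\begin{equation}\label{eqn:E}
0\to\Omega^p_S\otimes L^{-m}\to{\cal E}^p_m\to\Omega^{p-1}_S\otimes L^{-m}\to0.
\end{equation}
On the finite-dimensional spaces $H^q(S,{\cal E}^p_m)$, we have $(\gamma^2)^\star=e^{2\pi im\tau_1}(\eta^2)^\star$. For $\tau_1$ outside a countable set, $1$ is an eigenvalue of none of these maps with $m\neq0$. Then only the weight $0$ contributes to the cohomology of $W$.

For $m=0$, the connecting map of (\ref{eqn:E}) is, up to a non-zero constant, the product with $c_1(L)$. Since $c_1(L)^2\neq0$, we may identify $H^2(S,\C)/\C c_1(L)$ with
$$\Pi:=c_1(L)^\perp=(\Sigma\oplus P\oplus N)_\C.$$
Write $\varphi$ for a symbol of bidegree $(1,0)$ that stands for $dz/z$, and $\mathrm{vol}$ for a generator of $H^4(S,\C)$. We get
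$$\bigoplus_{p,q}H^q(S,{\cal E}_0^p)=\C\oplus\Pi\oplus\varphi\,\Pi\oplus\C\,\varphi\,\mathrm{vol}.$$
The summands lie in the distinct total degrees $0,2,3,5$. The map $\gamma^\star$ is the identity on $1$, $\varphi$, $\mathrm{vol}$, $P$ and $N$, and its eigenvalues on $\Sigma$ are not roots of unity. So the kernel and the cokernel of $(\gamma^2)^\star-1$ are both isomorphic to
$$V:=\C\oplus(P\oplus N)_\C\oplus\varphi\,(P\oplus N)_\C\oplus\C\,\varphi\,\mathrm{vol}.$$
The long exact sequence of (\ref{eqn:sequence}) is the Hochschild-Serre sequence of the covering $\Lx\to W$, which is $G$-equivariant. It gives an isomorphism of bigraded $G$-modules
\begin{equation}\label{eqn:W}
H^{\bullet,\bullet}(W)\simeq V\oplus\theta\,V,
\end{equation}
where $\theta$ generates $H^1(\langle\gamma^2\rangle,\Q)$ and has bidegree $(0,1)$. Both $\varphi$ and $\theta$ transform by $\nu$.

The Gysin sequence of $\Lx\to S$, followed by the same Hochschild-Serre sequence with constant coefficients, gives the same formula for $H^\bullet(W,\Q)$, with $\varphi$ and $\theta$ of degree $1$. Thus the Hodge numbers add up to the Betti numbers. This proves the degeneration for $W$, hence for $Z$.

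It remains to take $G_1$-invariants. The group $G$ acts on $P$ by $\nu$. The character $\chi_{ij}$ is trivial on $G_1\cap G^+$ only for $ij\in\{12,34,56\}$, and in these cases it is trivial on $G_1$. So $N_0:=N_{12}\oplus N_{34}\oplus N_{56}$ is the sum of the three non-trivial characters of $K$, and the invariant part of (\ref{eqn:W}) is spanned by
$$1,\qquad N_0,\qquad \varphi P\oplus\theta P,\qquad \theta\varphi N_0,\qquad \theta\varphi\,\mathrm{vol}.$$
Since $P$ has Hodge numbers $(1,2,1)$ and $N_0$ has type $(1,1)$, all the assertions follow.
\end{proof}

We fix parameters as in Proposition \ref{Prop:numbers}, and a small three-dimensional ball $\Delta_Z\subset\C\times{\cal B}$ about them. By (H2), the conclusions of the proposition hold over all of $\Delta_Z$.

\subsection{The periods}

Identify $P$ with $\Q^2\otimes\Q^2$, so that the isotropic vectors are the decomposable tensors. Let $e_0,e_1$ be the standard basis of $\Q^2$. Since $\sigma\cdot\bar\sigma\neq0$, we can choose the identification and normalise $\sigma$ so that
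$$[\sigma]=(e_0+\tau_2e_1)\otimes(e_0+\tau_3e_1),\qquad \mathrm{Im}\,\tau_2>0,\quad\mathrm{Im}\,\tau_3>0.$$
By Lemma \ref{Lem:K3}$(a)$, $\tau=(\tau_1,\tau_2,\tau_3)$ is a system of coordinates on $\Delta_Z$.

\begin{The}\label{The:periods}
There is an isomorphism of local systems $H^3(Z_\tau,\Q)\simeq(\Q^2)^{\otimes3}$ over $\Delta_Z$ under which
\begin{equation}\label{eqn:periods}
[\Omega]=(e_0+\tau_1e_1)\otimes(e_0+\tau_2e_1)\otimes(e_0+\tau_3e_1).
\end{equation}
\end{The}

\begin{proof}
The map $\hat f$ does not normalise $\langle\gamma^2\rangle$, so it does not act on $W$. It does act on a space of the same homotopy type. Let ${\cal W}$ be the mapping torus
$${\cal W}:=(\Lx\times\R)\,\big/\,\big((x,t)\sim(\eta^2x,t+1)\big).$$
Since $\gamma^2=e^{2\pi i\tau_1}\eta^2$, the map $(x,t)\mapsto e^{2\pi i\tau_1t}x$ descends to a map $\Theta:{\cal W}\to W$. This is a fibre bundle with fibre $\R$, hence a homotopy equivalence. It is equivariant for the action of $G^+$ on the first variable. The closed forms $\Omega$, $\sigma$ and $dt$ descend from $\Lx\times\R$ to ${\cal W}$, and
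\begin{equation}\label{eqn:pullback}
\Theta^\star\Omega=\Omega+\tau_1\,dt\wedge\sigma.
\end{equation}

By the proof of Proposition \ref{Prop:numbers}, $H^3(Z,\Q)=H^3(W,\Q)^{G^+}\simeq H^3({\cal W},\Q)^{G^+}$, and there is an exact sequence
\begin{equation}\label{eqn:extension}
0\longrightarrow P\xrightarrow{\ dt\,\wedge\ }H^3({\cal W},\Q)^{G^+}\longrightarrow P\longrightarrow0.
\end{equation}
The second map is restriction to $\Lx$ followed by integration over the circles in the fibres. It sends $[\Omega]$ to $[\sigma]$.

Now $\hat f$ commutes with its power $\eta$, so it acts on ${\cal W}$ by $(x,t)\mapsto(\hat fx,t)$. It normalises $G^+$ up to scalars in $\C^\star$, which act trivially on the cohomology of ${\cal W}$. Hence it acts on (\ref{eqn:extension}). Since $f_S^\star$ is the identity on $P$ and $\hat f$ reverses the circles, $\hat f^\star$ equals $+1$ on the subspace and $-1$ on the quotient. Its eigenspaces therefore split (\ref{eqn:extension}) over $\Q$. The splitting is locally constant on $\Delta_Z$, because $\hat f$ and $\Theta$ depend continuously on the parameters.

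Denote the $(-1)$-eigenspace by $e_0\otimes P$ and the $(+1)$-eigenspace by $e_1\otimes P$. As $\hat f^\star\Omega=-\Omega$, the class of $\Omega$ on ${\cal W}$ is $e_0\otimes[\sigma]$. So (\ref{eqn:pullback}) gives $[\Theta^\star\Omega]=(e_0+\tau_1e_1)\otimes[\sigma]$.
\end{proof}

\subsection{The Hodge filtration and the Yukawa coupling}

\begin{Cor}\label{Cor:Z}
$(a)$ The Hodge filtration of $H^3(Z_\tau,\C)$ is the tensor product of the three weight-one filtrations defined by the lines $\C(e_0+\tau_je_1)\subset\C^2$.

$(b)$ Every $Z_\tau$ is a $\partial\bar\partial$-manifold.

$(c)$ The Kodaira-Spencer classes $\xi_j$ of the $\partial/\partial\tau_j$ form a basis of $H^1(Z_\tau,T_{Z_\tau})$, and
$$\bigoplus_pH^p(Z_\tau,\Lambda^pT_{Z_\tau})=\C[\xi_1,\xi_2,\xi_3]/(\xi_1^2,\xi_2^2,\xi_3^2).$$
\end{Cor}

\begin{proof}
By transversality, $F^{3-k}$ contains the derivatives of (\ref{eqn:periods}) of order at most $k$. For $k=0,1,2,3$, these span spaces of dimensions $1,4,7,8$, which are the dimensions of the $F^{3-k}$. This proves $(a)$. The Hodge structure on $H^3$ is pure because no $\tau_j$ is real. In every other degree, the cohomology is zero or concentrated in one bidegree $(p,p)$. So $(b)$ follows from (H1).

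Contraction with $\Omega$ identifies $H^k(Z_\tau,\Lambda^kT_{Z_\tau})$ with $F^{3-k}/F^{4-k}$. By (H2), it sends $\xi_{j_1}\cdots\xi_{j_k}$ to $\pm\,\partial^k[\Omega]/\partial\tau_{j_1}\cdots\partial\tau_{j_k}$. Hence $(c)$ follows from (\ref{eqn:periods}).
\end{proof}

Note that $Z$ carries no non-zero closed positive $(1,1)$-current. Indeed, the $K$-average of such a current would be exact, hence zero by the $\partial\bar\partial$-lemma.

\section{The metric side of the mirror}

\subsection{An Igusa threefold}\label{subsection:Igusa}

Let $R=\Z[i]$ and $\varpi=1+i$. Consider the lattice
$$\Lambda:=\{v\in(2R)^3\mid v_1+v_2+v_3\in2\varpi R\}$$
and the maps
$$\alpha_1(z)=(z_1+\varpi,-z_2,-z_3),\qquad\alpha_2(z)=(-z_1,z_2+\varpi,-z_3+\varpi),\qquad\alpha_3=\alpha_1\alpha_2.$$
Their squares are translations by elements of $\Lambda$, and $\alpha_j$ translates the $j$-th coordinate by $\pm\varpi\notin2R$. So they define a free action of $(\Z/2)^2$ on the abelian threefold $\C^3/\Lambda$. The quotient $I$ is a projective C-Y threefold. With the rational classes $\omega_j=\frac i2dz_j\wedge d\bar z_j$, its cohomology is
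\begin{equation}\label{eqn:I}
H^{ev}(I,\C)=\C[\omega_1,\omega_2,\omega_3]/(\omega_1^2,\omega_2^2,\omega_3^2),\qquad H^{odd}(I,\C)=\bigotimes_{j=1}^3\langle dz_j,d\bar z_j\rangle.
\end{equation}

Consider a map $z_j\mapsto i^{k_j}z_j+b_j$ with $b_j\in R$ and $k_1+k_2+k_3\equiv0\bmod4$. Its linear part preserves $\Lambda$. Conjugation by it changes $\alpha_1$ and $\alpha_2$ by translations in $(2R)^3$. These lie in $\Lambda$ if and only if
$$k_1+b_2+b_3\equiv0\quad\mbox{and}\quad k_1+b_1+b_3\equiv0\pmod\varpi.$$
Hence the following maps descend to $I$:
$$\rho(z)=(iz_1,-iz_2,z_3+1),\qquad\rho'(z)=(z_1+1,iz_2+1,-iz_3+1),$$
$$u(z)=z+(1,1,1),\qquad\zeta(z)=z+(2,0,0),$$
and the translation $\delta_j$ of the $j$-th coordinate by $\varpi$. Let $A\subset\mathrm{Aut}(I)$ be the finite group they generate, and let $D=\langle\zeta,\delta_1,\delta_2,\delta_3\rangle$.

A translation by $v\notin\Lambda$ can have a fixed point on $I$ only if $v_j\equiv\varpi\bmod2R$ for some $j$. Therefore
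\begin{equation}\label{eqn:free}
\zeta\mbox{ and the elements of } Du\mbox{ have no fixed point on } I.
\end{equation}

Reducing the $k_j$ modulo $2$ defines a homomorphism from $A$ onto $\{k\in\F_2^3\mid\sum k_j=0\}$. We identify this group with $K$. By (\ref{eqn:I}), $A$ acts trivially on $H^{ev}(I)$, $H^{3,0}(I)$ and $H^{0,3}(I)$. On each of $H^{2,1}(I)$ and $H^{1,2}(I)$, it acts by the three characters $(-1)^{k_j}$. So it acts on the cohomology through $K$.

\begin{Prop}\label{Prop:threefolds}
For every $\tau\in\Delta_Z$, there is a $K$-equivariant isomorphism of bigraded algebras $HT(Z_\tau)\simeq H^{\bullet,\bullet}(I)$ that sends $\xi_j$ to $\omega_j$. The rational VHS $H^3(Z_\tau)$ is the pullback of the A-model VHS of $I$ under $\tau\mapsto\sum\tau_j\omega_j$.
\end{Prop}

\begin{proof}
The even parts of the two algebras agree by Corollary \ref{Cor:Z}$(c)$ and (\ref{eqn:I}), and $K$ acts trivially on them. The odd parts are concentrated in total degree $3$, so they are annihilated by the even classes of positive degree. Since $\Omega$ is $K$-invariant, Proposition \ref{Prop:numbers} gives isomorphisms of $K$-modules
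\begin{equation}\label{eqn:odd}
H^q(Z_\tau,\Lambda^{3-q}T_{Z_\tau})\simeq H^{q,q}(Z_\tau)\simeq H^{3-q,q}(I).
\end{equation}
On either side, the product of odd classes is the perfect $K$-invariant pairing of Serre duality. So we get an isomorphism of algebras by choosing (\ref{eqn:odd}) arbitrarily for $q=0,1$ and dually for $q=3,2$.

Identify the basis $e_0,e_1$ of the $j$-th factor of $(\Q^2)^{\otimes3}$ with $1,\omega_j$. Since $\exp(\sum\tau_j\omega_j)=\prod(1+\tau_j\omega_j)$, the filtration (\ref{eqn:A}) is the one in Corollary \ref{Cor:Z}$(a)$.
\end{proof}

\subsection{The rigid manifold $X$}

Let ${\cal F}$ be the free group on four generators and $\sH\simeq\F_2^4$ its largest quotient of exponent $2$. The following lemma is proved in the Appendix.

\begin{Lem}\label{Lem:group}
For every $r\geq220$, there are homomorphisms $\psi_l:{\cal F}\to A$ and linear forms $c_l:\sH\to\F_2$, $1\leq l\leq r$, such that:
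\begin{itemize}
\item[$(a)$] every induced map $\bar\psi_l:\sH\to K$ is surjective;
\item[$(b)$] for every $y\in\sH\setminus\{0\}$, there is $l$ with $\bar\psi_l(y)=0$ and $c_l(y)=1$;
\item[$(c)$] for every $x\in{\cal F}$, either all the $\psi_l(x)$ are trivial, or one of them has no fixed point on $I$.
\end{itemize}
\end{Lem}

\begin{Def}
Let $X$ be the quotient of $I^r$ by the image of $(\psi_1,\dots,\psi_r):{\cal F}\to A^r$.
\end{Def}

\begin{Prop}\label{Prop:X}
$X$ is a rigid projective C-Y manifold of dimension $n=3r$ without rational curves. Its K\"ahler cone is the open orthant spanned by the $n$ classes $\omega_{l,j}$ pulled back from the factors. The Hodge star operator of the standard flat metric maps it onto ${\cal G}_X$.
\end{Prop}

\begin{proof}
The action is free by Lemma \ref{Lem:group}$(c)$ and preserves the holomorphic volume form. So $X$ is a C-Y manifold with a finite \'etale cover by an abelian variety. It is thus projective and has no rational curve. By the K\"unneth formula and Lemma \ref{Lem:group}$(a)$,
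$$H^1(X,T_X)=\bigoplus_{l=1}^rH^1(I,T_I)^K\simeq\bigoplus_{l=1}^rH^{2,1}(I)^K=0,$$
while $H^{1,1}(X)$ has the basis $(\omega_{l,j})$. Averaging over the translations of the abelian variety shows that the K\"ahler classes and the Gauduchon classes of $X$ are those of the invariant, constant, positive definite forms. In bidegrees $(1,1)$ and $(n-1,n-1)$, the invariant constant forms are the diagonal ones. This gives the two cones.
\end{proof}

The space $\bigoplus_pH^{p,p}(X)$ is defined over $\Q$. Indeed, it is the fixed space of the rational operator induced on constant forms by the multiplication of $\C^n$ by $(3+4i)/5$. So the A-model VHS of $X$ is a rational VHS. We use the Hodge star operator to identify $\widetilde{\cal K}_X$ with the complexified Gauduchon cone $\widetilde{\cal G}_X:=H^{n-1,n-1}_A(X,\R)+i{\cal G}_X$. (In [Pop17], this tube is divided by a lattice, which does not affect local statements.)

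\section{The mirror map}

Let $\sH$ act on the $l$-th factor of $Z^r$ through $(\bar\psi_l,c_l):\sH\to K\times\Z/2$. By Lemma \ref{Lem:group}$(b)$, every non-zero element acts on some factor as the free involution $\gamma$. So the action is free.

\begin{Def}
For $t=(\tau_{l,j})\in\Delta:=\Delta_Z^r$, we put
$$Y_t:=\Big(\prod_{l=1}^rZ_{(\tau_{l,1},\tau_{l,2},\tau_{l,3})}\Big)\Big/\,\sH,$$
and we denote the central fibre by $Y$. The {\bf mirror map} is
$${\cal M}:\Delta\longrightarrow\widetilde{\cal K}_X\simeq\widetilde{\cal G}_X,\qquad t\longmapsto\sum_{l,j}\tau_{l,j}\,\omega_{l,j}.$$
\end{Def}

\begin{The}\label{The:main}
Let $n=3r$ with $r\geq220$. The rigid projective C-Y $n$-fold $X$ and the family $(Y_t)_{t\in\Delta}$ have the following properties.

\vspace{1ex}

$(i)$ Every $Y_t$ is a C-Y $\partial\bar\partial$-manifold of dimension $n$ with $b_1=b_2=0$. In particular, the complexified Gauduchon cone of $Y_t$ is a point, as is the Kuranishi space of $X$.

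\vspace{1ex}

$(ii)$ $(Y_t)_{t\in\Delta}$ is the Kuranishi family of $Y$, and ${\cal M}$ is a biholomorphism onto an open subset of $\widetilde{\cal G}_X$.

\vspace{1ex}

$(iii)$ For every $t$, the differential of ${\cal M}$ extends to an isomorphism of bigraded algebras $HT(Y_t)\simeq H^{\bullet,\bullet}(X)$. In particular, $h^{p,q}(Y_t)=h^{n-p,q}(X)$ for all $p,q$.

\vspace{1ex}

$(iv)$ The rational VHS $t\mapsto H^n(Y_t)$ is isomorphic to the pullback under ${\cal M}$ of the A-model VHS on $\bigoplus_pH^{p,p}(X)$.
\end{The}

\begin{proof}
$(i)$ The group $\sH$ preserves the product of the forms $\Omega$. The $\partial\bar\partial$ property follows from Corollary \ref{Cor:Z}$(b)$ and (H1). Since $b_1(Z)=0$ and every $\bar\psi_l$ is surjective, we have $b_1(Y_t)=0$ and $H^2(Y_t,\Q)=\bigoplus_lN_0^K=0$. By the $\partial\bar\partial$-lemma and duality, $H_A^{n-1,n-1}(Y_t,\C)=0$.

\vspace{1ex}

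$(ii)$ The threefold $Z$ has $H^0(Z,T_Z)=H^1(Z,{\cal O}_Z)=0$, and $K\times\Z/2$ acts trivially on $H^1(Z,T_Z)$. Hence $H^0(Y_t,T_{Y_t})=0$, and the classes $\xi_{l,j}$ form a basis of $H^1(Y_t,T_{Y_t})$. The Kodaira-Spencer map is thus an isomorphism, and the family is the Kuranishi family by [KS58]. The statement about ${\cal M}$ follows from Proposition \ref{Prop:X}, since $\mathrm{Im}\,\tau_{l,j}>0$.

\vspace{1ex}

$(iii)$ By the K\"unneth formula, the two algebras are the invariant parts of the graded tensor products of $r$ algebras $HT(Z_\tau)$, respectively $H^{\bullet,\bullet}(I)$. Since $\gamma$ acts trivially on the cohomology, both groups act through the same map $(\bar\psi_l):\sH\to K^r$. It suffices to tensor the isomorphisms of Proposition \ref{Prop:threefolds}. The equality of Hodge numbers follows from $\Lambda^pT_{Y_t}\simeq\Omega^{n-p}_{Y_t}$.

\vspace{1ex}

$(iv)$ For $J\subset\{1,\dots,r\}$, put $d=3|J|/2$. Let $C_J$ be the space of $\sH$-invariant classes of degree $2d$ in $\bigotimes_{l\in J}H^{ev}(Z,\Q)$. Let $C'_J$ be the space of $\sH$-invariant classes of type $(d,d)$ in $\bigotimes_{l\in J}H^3(I,\Q)$. Both vanish if $|J|$ is odd. The classes of type $(d,d)$ are spanned by rational ones, as observed after Proposition \ref{Prop:X}, so (\ref{eqn:odd}) gives $\dim C_J=\dim C'_J$. We have
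$$H^n(Y_t,\Q)=\bigoplus_JC_J\otimes\bigotimes_{l\notin J}H^3(Z,\Q),\qquad\bigoplus_pH^{p,p}(X,\Q)=\bigoplus_JC'_J\otimes\bigotimes_{l\notin J}H^{ev}(I,\Q).$$
On the left, $C_J$ is a constant VHS of type $(d,d)$. On the right, the $\omega_{l,j}$ with $l\in J$ annihilate $C'_J$. So the filtration (\ref{eqn:A}) on the $J$-th summand is the tensor product of the A-model filtrations of the factors $l\notin J$, shifted by $d$. Any linear isomorphisms $C_J\simeq C'_J$, together with Proposition \ref{Prop:threefolds}, now give the required isomorphism of VHS.
\end{proof}

\section{Appendix}

We prove Lemma \ref{Lem:group}. It suffices to treat $r=220$, since homomorphisms may be repeated.

\vspace{1ex}

{\it Step $1$: relations in $A$.} The formulae of \S\ref{subsection:Igusa} show that the translations commute with one another, that $\zeta$ is central, and that
\begin{equation}\label{eqn:rel1}
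\zeta^2=\delta_j^2=1,\qquad u^2=\zeta,\qquad x\delta_jx^{-1}=\delta_j\,\zeta^{k_j(x)}\quad(x\in A).
\end{equation}
Compare $\rho^2$ with $\alpha_3$ and $\rho'^2$ with $\alpha_1$, and note that commutators are translations. Modulo $\zeta$, this gives
\begin{equation}\label{eqn:rel2}
\rho^2\equiv\rho'^2\equiv[\rho,\rho']\equiv\delta_1\delta_2\delta_3,\qquad[\rho,u]\equiv\delta_1\delta_2,\qquad[\rho',u]\equiv\delta_2\delta_3.
\end{equation}
So $D$ is normal, $D$ and $A/D$ have exponent $2$, and $D/\langle\zeta\rangle$ is central in $A/\langle\zeta\rangle$.

Let $x_1,\dots,x_4$ generate ${\cal F}$. Put $\Phi=\ker({\cal F}\to\sH)$ and $\Phi'=\Phi^2[\Phi,{\cal F}]$. Every homomorphism ${\cal F}\to A$ maps $\Phi$ into $D$ and $\Phi'$ into $\langle\zeta\rangle$. Every $x\in\Phi$ can be written
$$x\equiv\prod_ix_i^{2m_{ii}}\prod_{i<j}[x_i,x_j]^{m_{ij}}\pmod{\Phi'}.$$
We regard $(m_{ij})$ as a symmetric bilinear form $m_x$ on the dual space $\sH^\star$.

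For $a,b,c\in\sH^\star$, define $\psi_{a,b,c}(x_i):=\rho^{a(x_i)}\rho'^{\,b(x_i)}u^{c(x_i)}$, with exponents in $\{0,1\}$. The induced map to $K$ is $(k_1,k_2,k_3)=(a,a+b,b)$. By (\ref{eqn:rel2}), for $x\in\Phi$ we have
\begin{equation}\label{eqn:word}
\psi_{a,b,c}(x)\equiv\prod_{j=1}^3\delta_j^{\,m_x(a,a)+m_x(a,b)+m_x(b,b)+m_x(c,k_j)}\pmod\zeta.
\end{equation}
Using (\ref{eqn:rel1}) and $k_1+k_2+k_3=0$, we deduce that for $x\in\Phi$ and $x'\in{\cal F}$,
\begin{equation}\label{eqn:third}
\psi_{a,b,c}(x^2)=1,\qquad\psi_{a,b,c}([x,x'])=\zeta^{\,a(x')m_x(c,b)+b(x')m_x(c,a)}.
\end{equation}
Hence, on every element of $\Phi'$, the exponent of $\zeta$ in the value of $\psi_{a,b,c}$ is {\it linear in} $b$.

\vspace{1ex}

{\it Step $2$: the list of homomorphisms.} There are two types.
\begin{itemize}
\item[(I)] For each of the $15$ non-zero $y\in\sH$, choose a basis $a,b_1,b_2$ of $y^\perp\subset\sH^\star$ and a form $c$ with $c(y)=1$. Take the three maps $\psi_{a,b,c}$ with $b\in\{b_1,b_2,b_1+b_2\}$, and put $c_l=c$ for them.
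\item[(II)] For each of the $35$ planes of $\sH^\star$, choose a basis $a,b$ and complete it to a basis $a,b,e',e''$ of $\sH^\star$. Take $\psi_{a,b,0}$ and the four maps
$$\psi^{e,j}:x_i\mapsto\delta_j^{\,e(x_i)}\psi_{a,b,0}(x_i),\qquad e\in\{e',e''\},\quad j\in\{1,3\},$$
and put $c_l=0$ for them.
\end{itemize}
This makes $45+175=220$ homomorphisms. Properties $(a)$ and $(b)$ hold by construction.

The maps of type (II) take values in $\langle D,\rho,\rho'\rangle$. All the squares and commutators of this group lie in its central subgroup $\langle\zeta,\delta_1\delta_2\delta_3\rangle$. So these maps are trivial on $\Phi'$, and (\ref{eqn:rel1}) gives
\begin{equation}\label{eqn:twist}
\psi^{e,j}(x)=\psi_{a,b,0}(x)\,\zeta^{\,m_x(e,k_j)},\qquad x\in\Phi.
\end{equation}

\vspace{1ex}

{\it Step $3$: proof of $(c)$.} Let $x\in{\cal F}$ be such that the $\psi_l(x)$ are not all trivial. By (\ref{eqn:free}), it suffices to find $l$ with $\psi_l(x)\in Du\cup\{\zeta\}$.

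If $x$ has a non-zero image $y\in\sH$, the maps of type (I) attached to $y$ send $x$ into $Du$. So assume that $x\in\Phi$.

If $m_x=0$, then $x\in\Phi'$, and any non-trivial $\psi_l(x)$ equals $\zeta$.

If $m_x$ has rank $1$, then $m_x=y\otimes y$ for some non-zero $y\in\sH$. Hence $x=\tilde y^2x'$, where $\tilde y$ is a lift of $y$ and $x'\in\Phi'$. The three maps of type (I) attached to $y$ send $\tilde y$ into $Du$, hence $\tilde y^2$ to $\zeta$. By the linearity in $b$ noted after (\ref{eqn:third}), at least one of them sends $x'$ to $1$. That map sends $x$ to $\zeta$.

If $m_x$ has rank at least $2$, its radical has dimension at most $2$. The function $a\mapsto m_x(a,a)$ is linear over $\F_2$, so its kernel has dimension at least $3$. This kernel therefore contains a vector outside the radical, and a second vector orthogonal to the first and independent of it. They span a totally isotropic plane that is not contained in the radical. Consider the five maps of type (II) attached to this plane. By (\ref{eqn:word}), $\psi_{a,b,0}(x)\in\langle\zeta\rangle$. Moreover, $m_x(e,k_j)=1$ for some $e\in\{e',e''\}$ and $j\in\{1,3\}$, since $k_1=a$ and $k_3=b$. By (\ref{eqn:twist}), one of $\psi_{a,b,0}(x)$ and $\psi^{e,j}(x)$ equals $\zeta$. \hfill$\Box$

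\vspace{3ex}

\noindent{\bf References.}

\begin{description}
\item[{[BB97]}] V. Batyrev, L. Borisov --- {\it Dual Cones and Mirror Symmetry for Generalized Calabi-Yau Manifolds} --- in Mirror Symmetry II, AMS/IP Stud. Adv. Math. {\bf 1} (1997).

\item[{[BG22]}] I. Bauer, C. Gleissner --- {\it Towards a Classification of Rigid Product Quotient Varieties of Kodaira Dimension $0$} --- Boll. Unione Mat. Ital. {\bf 15} (2022).

\item[{[CDP93]}] P. Candelas, E. Derrick, L. Parkes --- {\it Generalized Calabi-Yau Manifolds and the Mirror of a Rigid Manifold} --- Nucl. Phys. B {\bf 407} (1993), 115-154.

\item[{[DGMS75]}] P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

\item[{[FOU15]}] A. Fino, A. Otal, L. Ugarte --- {\it Six-Dimensional Solvmanifolds with Holomorphically Trivial Canonical Bundle} --- Int. Math. Res. Not. (2015), no. 24.

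\item[{[Fri19]}] R. Friedman --- {\it The $\partial\bar\partial$-Lemma for General Clemens Manifolds} --- Pure Appl. Math. Q. {\bf 15} (2019); arXiv:1708.00828.

\item[{[Huy16]}] D. Huybrechts --- {\it Lectures on K3 Surfaces} --- Cambridge University Press, 2016.

\item[{[Igu54]}] J. Igusa --- {\it On the Structure of a Certain Class of Kaehler Varieties} --- Amer. J. Math. {\bf 76} (1954), 669-678.

\item[{[KS58]}] K. Kodaira, D.C. Spencer --- {\it A Theorem of Completeness for Complex Analytic Fibre Spaces} --- Acta Math. {\bf 100} (1958), 281-294.

\item[{[LTY15]}] S.-C. Lau, L.-S. Tseng, S.-T. Yau --- {\it Non-K\"ahler SYZ Mirror Symmetry} --- Commun. Math. Phys. {\bf 340} (2015), 145-170.

\item[{[Leu02]}] N.C. Leung --- {\it Geometric Aspects of Mirror Symmetry (with SYZ for Rigid CY Manifolds)} --- arXiv:math/0204168.

\item[{[Li22]}] C. Li --- {\it Polarized Hodge Structures for Clemens Manifolds} --- arXiv:2202.10353.

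\item[{[Mag12]}] G. Magn\'usson --- {\it Automorphisms and Examples of Compact Non-K\"ahler Manifolds} --- arXiv e-print (2012).

\item[{[MSY92]}] K. Matsumoto, T. Sasaki, M. Yoshida --- {\it The Monodromy of the Period Map of a $4$-Parameter Family of K3 Surfaces and the Hypergeometric Function of Type $(3,6)$} --- Internat. J. Math. {\bf 3} (1992), 1-164.

\item[{[Mor97]}] D.R. Morrison --- {\it Mathematical Aspects of Mirror Symmetry} --- in Complex Algebraic Geometry, IAS/Park City Math. Ser. {\bf 3} (1997).

\item[{[OS01]}] K. Oguiso, J. Sakurai --- {\it Calabi-Yau Threefolds of Quotient Type} --- Asian J. Math. {\bf 5} (2001), 43-77.

\item[{[Pop17]}] D. Popovici --- {\it Non-K\"ahler Mirror Symmetry of the Iwasawa Manifold} --- arXiv:1706.06449.

\item[{[QW18]}] L. Qin, B. Wang --- {\it A Family of Compact Complex and Symplectic Calabi-Yau Manifolds that are Non-K\"ahler} --- Geom. Topol. {\bf 22} (2018); arXiv:1601.04337.

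\item[{[Rei87]}] M. Reid --- {\it The Moduli Space of $3$-folds with $K=0$ May Nevertheless be Irreducible} --- Math. Ann. {\bf 278} (1987), 329-334.

\item[{[Sch93]}] R. Schimmrigk --- {\it K\"ahler Manifolds with Positive First Chern Class and Mirrors of Rigid Calabi-Yau Manifolds} --- arXiv:hep-th/9312111.

\item[{[Voi02]}] C. Voisin --- {\it Hodge Theory and Complex Algebraic Geometry I} --- Cambridge University Press, 2002.
\end{description}

\end{document}
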